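\documentclass[12pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\algnewcommand\Input{\item[\textbf{Input:}]}
\algnewcommand\Output{\item[\textbf{Output:}]}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\err}{\mathrm{err}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cond}{\mathrm{cond}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\poly}{\mathrm{poly}}

\title{Optimally Balancing Matrices for Eigenvalue Computation\\ in Nearly Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Before computing the eigenvalues of an $n\times n$ matrix $A$, numerical
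libraries replace it by $DAD^{-1}$, where the diagonal matrix $D$ comes from
Osborne's balancing iteration. The purpose is to make the computed eigenvalues
more accurate. The running time of this step has been studied at length, but
those analyses do not say whether the purpose is achieved.

We give a randomized algorithm that finds, for every irreducible matrix, a
diagonal $D$ that minimizes the worst-case error of a backward stable
eigensolver, up to a factor $O(n)$ in the error and $O(\log n)$ extra bits of
working precision. It uses $\tO(n^3)$ bit operations. If the eigenvalues are
separated, we also minimize the sum of their squared condition numbers within a
factor $1+\gamma$, in $\tO(n^3/\gamma^2)$ operations.

To our knowledge, this is the first balancing method with an optimality
guarantee for the accuracy of all eigenvalues whose cost is comparable to that
of the eigenvalue computation itself. Classical balancing has no such guarantee.
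We show that Osborne's iteration, and every other rule that sees only the
absolute values of the entries, can miss the optimum by a factor
$2^{\Omega(n)}$.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

\paragraph{Problem statement and motivation.}
A backward stable eigensolver, applied to a matrix $B$, returns the eigenvalues
of some $B+E$ with $\|E\|\le\eps\|B\|$, where $\eps$ is determined by the working
precision. Its worst-case error is
$$
\err_\eps(B)=\max\{\dist(z,\spec(B)):\ z\in\spec(B+E),\ \|E\|\le\eps\|B\|\},
$$
where $\spec(B)$ is the spectrum. A diagonal similarity $A_D=DAD^{-1}$ preserves
the spectrum, but it can change this error by an exponential factor. The best
that such a similarity can achieve is
$$
\opt_\eps(A)=\inf_D\ \err_\eps(A_D).
$$

In 1960, Osborne~\cite{Osborne} proposed to choose $D$ so that each row of $A_D$
has the same norm as the corresponding column. In the $L_2$ norm this minimizes
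$\|A_D\|_F$. His iteration, in the form given by Parlett and Reinsch~\cite{PR},
is the default preprocessing step in LAPACK and MATLAB. However, the norm of the
matrix is only one factor in the error. The other is the sensitivity of the
eigenvalues, which depends on the eigenvectors. These are unknown when $D$ is
chosen, and they may be impossible to compute at the working precision until a
good $D$ has been found. Can one find a $D$ that nearly attains $\opt_\eps(A)$,
at a cost comparable to the cubic cost of the QR algorithm?

\paragraph{Our results.}
The answer is yes. For every irreducible complex matrix $A$ and every $\eps$, we
compute with high probability a diagonal $D$ such that
$$
\err_{\eps/O(n^{5/2})}(A_D)\le O(n)\cdot\opt_\eps(A),
$$
using $\tO(n^3)$ bit operations (Theorem~\ref{thm:main}). The notation hides
powers of $\log(n/\eps)$ and of $\log\log w$, where $w$ is the dynamic range of
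the entries. Thus, if some scaling lets a solver with $b$ bits of precision
guarantee $a$ correct bits, then our scaling lets a solver with $b+O(\log n)$
bits guarantee $a-O(\log n)$ correct bits. The matrix may be defective, and its
eigenvalues may be arbitrarily close. Since $D=I$ is among the competitors, the
method never does more than polynomial harm.

For separated eigenvalues we get a sharper result. Let $\kappa(B)^2$ be the sum
of the squared condition numbers of the eigenvalues of $B$. We minimize
$\kappa(A_D)$ within a factor $1+\gamma$ in $\tO(n^3/\gamma^2)$ operations
(Theorem~\ref{thm:kappa}). The last step of this algorithm solves Osborne's
balancing problem, for a non-negative matrix that we compute from $A$.

Balancing $A$ itself does not suffice. We exhibit a banded integer matrix with
$\kappa=O(\sqrt n)$ whose balanced form has $\kappa=2^{\Omega(n)}$, in every $L_p$
norm with $p<\infty$. Moreover, every rule that depends only on the absolute
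values of the entries loses a factor $2^{\Omega(n)}$ on one of two explicit
matrices (Theorem~\ref{thm:lower}).

The powers of the logarithms in our running times are large, and we do not claim
that the algorithms are practical as stated. The guarantees concern eigenvalues.
They do not cover eigenvectors after they are transformed back to the original
basis.

\paragraph{Previous work.}
The theory of balancing has concentrated on the time needed to equalize row and
column norms. Kalantari, Khachiyan and Shokoufandeh~\cite{KKS} cast this as convex
optimization. Polynomial bounds for versions of Osborne's iteration were proved by
Schulman and Sinclair~\cite{SS} in $L_\infty$, and by Ostrovsky, Rabani and
Yousefi in $L_p$, first for balance on average~\cite{ORY1} and then for strict
balance at every index~\cite{ORY2}. Altschuler and Parrilo~\cite{AP} and Cai,
Altschuler and Diakonikolas~\cite{CAD} obtained nearly linear bounds for balance
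on average. Fast second-order methods appear in~\cite{CMTV,ALOW}.

Less is known about the effect on eigenvalues. Watkins~\cite{Watkins} showed
experimentally that balancing a Hessenberg matrix can degrade its eigenvalue
condition numbers. James, Langou and Lowery~\cite{JLL} proposed a remedy for
LAPACK, also supported by experiments. They note that the only guarantee in the
literature was that of Chen and Demmel~\cite{CD}, for the largest eigenvalue of a
non-negative matrix. Betcke~\cite{Betcke} describes the optimal scaling for a
single eigenvalue in terms of its eigenvectors. Optimal scaling for linear
systems goes back to Bauer~\cite{Bauer}.

One could compute all eigenvectors in high precision and then optimize $D$. Since
the optimal $D$ may have entries in ratio $2^{\Omega(n)}$, doing this with a
standard solver takes $\Omega(n)$ bits per number. Each matrix product then costs
about $n^4$ bit operations, or $n^{\omega+1}$ with fast multiplication. See Dey et
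al.~\cite{DKRS} for complete bounds on such forward-error computations. The
eigensolver of Banks et al.~\cite{BGKS} needs only polylogarithmic precision. Its
guarantee is a backward error in the given scaling, so it benefits from our $D$ in
the same way as the QR algorithm.

\paragraph{Our contribution.}
We balance an entrywise upper bound on the resolvent of $A$, together with $A$.
The difficulty is that the entries of the resolvent span an exponential range,
and the small ones matter. We therefore need to compute functions of $A$
accurately \emph{in the optimal scaling, without knowing that scaling}.
Floating-point sums and products have this property, because their error bounds
are entrywise. Inversion does not, and we obtain it in two stages.

First, we show that after a tiny random perturbation of the entries, the solution
of a single linear system yields a two-sided scaling in which the matrix is well
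conditioned. This system may be exponentially ill conditioned, but we can still
solve it in nearly cubic time. Second, we observe that discarding the unreliable
entries of an approximate inverse makes it fairly accurate in the scaling that
lies halfway to the unknown one. Newton's iteration restores full accuracy there,
and logarithmically many halvings reach the unknown scaling. With this arithmetic,
we extract the binary digits of all eigenvalues at once, as matrices. Random
products of the digit matrices then reveal the entrywise size of all the spectral
projectors.

Several ingredients are borrowed. We use Newton's iteration for the sign
function~\cite{Roberts} on a randomly shifted grid, as in~\cite{BGKS}; residual
bounds from verified computation~\cite{Rump}; and the second moment estimator of
Alon, Matias and Szegedy~\cite{AMS}. Random low-rank corrections with iterative
refinement are used by Pan, Qian and Zheng~\cite{PQZ}. Our recursion over ranks and
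precisions resembles multilevel preconditioning~\cite{DMY} and relaxed power
series arithmetic~\cite{vdH}. Varying one entry at a time to control an inverse
is familiar from localization theory~\cite{AM}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ and $A$ is irreducible, that is, the digraph of its non-zero
entries is strongly connected. (A reducible matrix is first permuted to block
triangular form, and its diagonal blocks are treated separately.) Logarithms are
base $2$, and $\|\cdot\|$ is the spectral norm. We write $|X|$ for the matrix of
absolute values. Inequalities and maxima of matrices are entrywise. A
\emph{scaling} is a positive diagonal matrix $D=\diag(d_1,\dots,d_n)$. Put
$$
\cond(D)=\max_{i,j}d_i/d_j,\qquad \|X\|_D=\max_{i,j}|x_{ij}|\,d_i/d_j .
$$
Then $\|X\|_D\le\|DXD^{-1}\|\le n\|X\|_D$ and $\|XY\|_D\le n\|X\|_D\|Y\|_D$.

The entries of $A$ are binary floating-point numbers, of which we read only the
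leading bits. Let $w\ge4$ bound the ratio between any two non-zero real or
imaginary parts of entries. We use the following standard facts~\cite{Higham}. With
mantissas of $O(\log(n/u))$ bits, the errors in computing $X+Y$ and $XY$ are at most
\begin{equation}\label{eq:round}
u(|X|+|Y|)\qquad\text{and}\qquad u|X||Y| .
\end{equation}
If $\|X\|,\|X^{-1}\|\le2^p$, then $X^{-1}$ can be computed with error $2^{-p}$ by
$O(n^3)$ operations on $O(p+\log n)$-bit numbers. An operation on $p$-bit numbers
costs $p\cdot\poly(\log p)$. Non-negative upper bounds are always rounded upward,
by at most a factor of $2$. Uniform random reals are sampled bit by bit as needed.
A subroutine that exceeds its time bound or divides by zero reports failure.

\begin{lemma}[Karp~\cite{Karp}]\label{lm:karp}
If the digraph of $X$ has a cycle or a loop, then $O(n^3)$ operations on exponents
give a scaling $D$, whose entries are powers of two, with
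$\|X\|_D\le8\inf_{D'}\|X\|_{D'}$. The exponents of $D$ are at most $O(n)$ times the
largest exponent in $X$, in absolute value.
\end{lemma}

\begin{proof}
Round each non-zero $|x_{ij}|$ up to a power $2^{e_{ij}}$, within a factor of $4$.
Find the maximum cycle mean of the $e_{ij}$ by Karp's algorithm, and round it up to
an integer $\mu$. Products along cycles are invariant under scaling, so
$2^\mu\le8\|X\|_{D'}$ for all $D'$. The weights $e_{ij}-\mu$ have no positive
cycle. Let $-\log d_i$ be the largest weight of a walk from $i$, possibly empty.
Then $\|X\|_D\le2^\mu$.
\end{proof}

We apply this lemma to $A$ and divide by a power of two. This increases
$\log\log w$ by $O(\log n)$, and lets us assume that $A$ is \emph{normalized}:
\begin{equation}\label{eq:normal}
\|A\|\le1,\qquad \|A\|_D\ge\frac1{32n}\ \text{ for all $D$},\qquad
|a_{ij}|\ge\frac1w\ \text{ if $a_{ij}\ne0$}.
\end{equation}

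\begin{lemma}\label{lm:closure}
Given $E\ge0$, with $O(n^3)$ operations on exponents one can either report failure
or compute a matrix $C(E)\ge\sum_{k\ge1}E^k$. If $\|E\|_D\le1/(4n)$ for a scaling
$D$, then there is no failure and $\|C(E)\|_D\le4n\|E\|_D$.
\end{lemma}

\begin{proof}
Round the non-zero entries of $2nE$ up to powers of two. Fail if the product along
some cycle exceeds $1$. Otherwise let $C(E)_{ij}$ be the largest product along a
non-empty walk from $i$ to $j$, found by the Floyd--Warshall algorithm. There are
at most $n^{k-1}$ such walks of length $k$, so $E^k\le2^{-k}C(E)$. Under the last
hypothesis, each rounded entry is at most $4n\|E\|_D\le1$ in the scaling $D$.
\end{proof}

Summing a Neumann series shows that, whenever $C(E)$ is returned,
\begin{equation}\label{eq:certify}
|I-XY|\le E\quad\Longrightarrow\quad X\text{ is invertible and }|X^{-1}-Y|\le|Y|\,C(E).
\end{equation}

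\begin{definition}
For $\eta>0$, the \emph{resolvent envelope} $R_\eta$ of $A$ is the entrywise
supremum of $|(zI-A)^{-1}|$ over all $z$ with $\dist(z,\spec(A))\ge\eta$. The set
$U_\eta$ is the closed $\eta$-neighborhood of $\spec(A)$.
\end{definition}

\begin{lemma}\label{lm:resolvent}
The following hold for every scaling $D$.
\begin{enumerate}
\item[(a)] If $f$ is analytic near $U_\eta$, then
$|f(A)|\le n\eta\cdot\max_{U_\eta}|f|\cdot R_\eta$. In particular,
$n\eta\|R_\eta\|_D\ge1$.
\item[(b)] If $\eta\le1$, then every entry of $R_\eta$ is at most $(3/\eta)^n$.
\item[(c)] If $\err_\eps(A_D)<\eta$, then $\|R_\eta\|_D\le1/(\eps\|A_D\|)$. If
$n^2\eps\|A\|_D\|R_\eta\|_D<1$, then $\err_\eps(A_D)<\eta$.
\item[(d)] $\err_\eps(A_D)\ge\eps\|A_D\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use Cauchy's formula on the boundary of $U_\eta$, whose length is at most
$2\pi n\eta$. For (b), the resolvent has norm at most $1$ when $|z|>2$, and
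otherwise at most $\|zI-A\|^{n-1}/|\det(zI-A)|$. For (c), recall that $z$ is an
eigenvalue of some $B+E$ with $\|E\|\le t$ if and only if the least singular value
of $zI-B$ is at most $t$. For (d), add $\eps\|A_D\|I$ to $A_D$ and consider a
rightmost eigenvalue.
\end{proof}

So our task is to make $\|A\|_D\|R_\eta\|_D$ small. We need an upper bound on
$R_\eta$ that is valid in every scaling and nearly tight in the optimal one.

\begin{definition}
An \emph{enclosure} of $X$ is a pair $(\tilde X,F)$ of floating-point matrices with
$|X-\tilde X|\le F$. We call $F$ its \emph{radius}, $\|F\|_D$ its \emph{width} in
$D$, and $|\tilde X|+F$ its \emph{upper bound}.
\end{definition}

The next lemma is proved in Section~\ref{sec:arith}. Its algorithm is not given $D$.

\begin{lemma}\label{lm:arith}
There is a constant $c\ge1$ with the following property. Fix $\Gamma\ge n$,
$\Lambda\ge2$ and $0<\beta_0\le\Gamma^{-c}$. Given enclosures of the operands, one
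can compute an enclosure of a sum, product or inverse, or report failure, in
$n^3\cdot\poly(\log(1/\beta_0),\log\Lambda)$ bit operations. A returned enclosure
is always valid.

Let $D$ be a scaling with $\cond(D)\le2^\Lambda$. Suppose that the exact operands
and the exact result have $\|\cdot\|_D\le\Gamma$, and that the operands have width
at most $\beta$ in $D$, where $\beta_0\le\beta\le\Gamma^{-c}$. Then the step
succeeds and its result has width at most $\Gamma^c\beta$ in $D$. This is certain
for sums and products, and has probability at least $1-\beta_0$ for inverses.
\end{lemma}

\section{Optimal Balancing}\label{sec:main}

The procedure Envelope (Algorithm~\ref{alg:env}) computes an upper bound on the
resolvent envelope. The procedure OptimalBalance (Algorithm~\ref{alg:main})
balances this bound together with $A$. In both, $\sgn(z)$ is the sign of the real
part of $z$, and a run of Envelope that fails is ignored.

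\begin{algorithm}[t]
\caption{Envelope($A,\eta,K$)}\label{alg:env}
\begin{algorithmic}[1]
\Input Normalized $A$; powers of two $\eta,K$ with $1/K\le\eta\le1/(64n)$
\Output A non-negative matrix $M$, or failure
\State Let $h$ be the power of two in $[32n\eta,64n\eta)$; $L=\log(8/h)$; $k_0=3\log K$
\State Pick $\xi$ uniformly in the square $[0,h]+i[0,h]$; $X_0=(A-\xi I)/4$
\For{$\ell=1,\dots,L$}
\State $S_{2\ell-1}=\sgn(X_{\ell-1})$; $S_{2\ell}=\sgn(-iX_{\ell-1})$;
$X_\ell=2X_{\ell-1}-S_{2\ell-1}-iS_{2\ell}$
\EndFor
\State $Z=X_L/4$; $Q_a=(I-S_a)/2$ for $1\le a\le2L$
\For{$O(\log K)$ independent samples $q$ of uniform bits $q_0$ and $q_{aa'}$, $a\le a'\le 2L$}
\State $T_q=(-1)^{q_0}\prod_{a\le a'}(I-2Q_aQ_{a'})^{q_{aa'}}$
\EndFor
\State Let $W$ be the maximum of the upper bounds on $|T_qZ^k|$, over all $q$ and $0\le k<k_0$
\State Let $E$ be the upper bound on $|Z^{k_0}|$
\State \Return $M=\frac{\sqrt n}{h}\,W\,(I+C(E))$, rounded up
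\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{OptimalBalance($A,\eps$)}\label{alg:main}
\begin{algorithmic}[1]
\Input Normalized $A$; $\eps\in(0,1/2]$
\Output A scaling $D$
\State Let $K$ be the least power of two with $K\ge2^{10}n/\eps$
\For{each power of two $\eta\in[\frac{\eps}{32n},\frac1{64n}]$ in increasing order,
$\lceil\log2n\rceil$ times each}
\State $M=$ Envelope($A,\eta,K$)
\For{each power of two $\alpha\in[\frac1{64n},\frac1\eps]$}
\State $X=\max\{|A|/\alpha,\ \eps\alpha M/\sqrt n\}$, rounded up
\State Apply Lemma~\ref{lm:karp} to $X$ to get $D$; \textbf{if} $\|X\|_D\le32$ \textbf{then return} $D$
\EndFor
\EndFor
\State \Return $I$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $A$ be irreducible and $\eps\in(0,1/2]$, and put $\eps'=\eps/(2^{11}n^{5/2})$.
After normalization, OptimalBalance uses $n^3\cdot\poly(\log(n/\eps),\log\log w)$ bit
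operations. With probability at least $1-1/n$ it returns a scaling $D$, whose
entries are powers of two, such that
$$
\err_{\eps'}(A_D)\le640\,n\cdot\opt_\eps(A).
$$
\end{theorem}

If $B$ has simple eigenvalues with spectral projectors $P_1,\dots,P_n$, then
$\|P_k\|=\|P_k\|_F$ is the condition number of the $k$-th eigenvalue. Put
$\kappa(B)^2=\sum_k\|P_k\|_F^2$ and $\kappa^*(A)=\inf_D\kappa(A_D)$. Let $\rho(A)$ be
the spectral radius.

\begin{theorem}\label{thm:kappa}
Let $A$ be irreducible with simple eigenvalues. Suppose that we are given
$K_0\ge n$ such that $\kappa^*(A)\le K_0$ and any two eigenvalues are at least
$\rho(A)/K_0$ apart. For every $\gamma\in(0,1)$, one can compute with probability
$1-O(1/n)$ a scaling $D$ with
$$
\kappa(A_D)\le(1+\gamma)\,\kappa^*(A),
$$
in $n^3\gamma^{-2}\cdot\poly(\log(K_0/\gamma),\log\log w)$ operations. These are
bit operations, except in a final call to an algorithm of~\cite{CMTV}, for which we
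count arithmetic operations.
\end{theorem}

The proofs rest on four lemmas about Envelope. Consider the square grid of mesh
$h$ through $\xi$. Call $\xi$ \emph{$r$-clear} if all eigenvalues are at distance
at least $2r$ from the grid lines. A union bound gives
\begin{equation}\label{eq:clear}
\Pr[\xi\text{ is not $r$-clear}]\le 8nr/h\le r/(4\eta).
\end{equation}
For a cell $b$ of the grid, let $z_b$ be its center, and let $P_b$ be the spectral
projector of $A$ for the eigenvalues in $b$. Sums over $b$ range over the at most
$n$ cells that contain eigenvalues. We compute $\sgn(X)$ by Newton's iteration
$Y_0=X$, $Y_{j+1}=(Y_j+Y_j^{-1})/2$.

\begin{lemma}\label{lm:cells}
Let $\xi$ be $r$-clear, where $r\le\eta$. The cells can be labeled by distinct
vectors $b\in\{0,1\}^{2L}$ so that
$$
Z=\sum_b\frac{A-z_bI}{2h}P_b,\qquad T_q=\sum_b(-1)^{q(b)}P_b,\qquad
\text{where } q(b)=q_0+\sum_{a\le a'}q_{aa'}b_ab_{a'}.
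$$
Every matrix formed in lines 2--9, including those in Newton's iteration, is $f(A)$
for an analytic $f$ with $|f|\le40/r$ on $U_r$. For $T_qZ^k$ and $Z^k$ we have
$|f|\le2^{-k}$. For $Y_s-\sgn(Y_0)$ we have $|f|\le(20/r)e^{-2^sr/10}$.
\end{lemma}

\begin{proof}
Follow a point $z\in U_r$ through the scalar version of the algorithm. The point
$x_0=(z-\xi)/4$ lies in the open square with corners $\pm1\pm i$. Line 4 maps each
quadrant of this square affinely onto the whole square. Hence the $2L$ signs
identify the cell $b$ of $z$, and $x_L=2(z-z_b)/h$. Label each cell by the values of
the $Q_a$ on it. This gives the two formulas. The bound $2^{-k}$ holds because
$|z-z_b|\le h/\sqrt2$.

For $\ell<L$, the axes in the coordinate $x_\ell$ correspond to grid lines. So the
real and imaginary parts of $x_\ell$ have absolute value at least $r/4$. Let $y_0$ be
$x_\ell$ or $-ix_\ell$, let $\sigma=\sgn(y_0)$, and put
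$c_j=(y_j-\sigma)/(y_j+\sigma)$. Then $c_{j+1}=c_j^2$ and
$$
|c_0|^2=1-\frac{4|\mathrm{Re}\,y_0|}{|y_0+\sigma|^2}\le1-\frac r5 .
$$
Thus $|c_j|\le(1-r/10)^{2^j}$. Since $y_j=\sigma(1+c_j)/(1-c_j)$, we get
$|y_j|,|1/y_j|\le20/r$ and $|y_s-\sigma|\le(20/r)e^{-2^sr/10}$.
\end{proof}

We now specify the arithmetic. All the matrices in Envelope are represented by
enclosures, and Lemma~\ref{lm:arith} is used with
$$
\Gamma=40nK,\qquad\Lambda=n\log(Kw),\qquad\beta_0=\Gamma^{-c(\Delta+10)}.
$$
Here $\Delta$ is the length of the longest chain of dependent steps, and scalars are
treated as multiples of $I$. Each sign is computed by $s$ Newton steps, followed by
one step that adds $\beta_02^{-\Lambda}$ to every entry of the radius. So
$\Delta=O(Ls+L^2+k_0)$, where $L=O(\log K)$. With $r_0=\eta/K^2\ge K^{-3}$, we choose $s$ so that
\begin{equation}\label{eq:s}
20n\,(3/r_0)^n\,e^{-2^sr_0/10}\le\beta_02^{-\Lambda}.
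\end{equation}
Since $\log(1/\beta_0)$ grows only linearly with $s$, a value $s=O(\log K+\log\log w)$
suffices. Therefore Envelope takes $n^3\cdot\poly(\log K,\log\log w)$ bit operations.

\begin{lemma}\label{lm:accuracy}
If $\xi$ is $r_0$-clear, then all the enclosures computed by Envelope are valid.
Suppose further that $\xi$ is $\eta$-clear, and fix a scaling $D$ with
$\|R_\eta\|_D\le K$. Then, with probability at least $9/10$, all the enclosures are
computed without failure and have width at most $K^{-10}$ in $D$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lm:cells} and~\ref{lm:resolvent}(a,b), the left side
of~\eqref{eq:s} bounds every entry of $Y_s-\sgn(Y_0)$. So the enlarged enclosure of
$Y_s$ encloses $\sgn(Y_0)$, and validity follows by induction.

For the second claim, Lemma~\ref{lm:resolvent}(a) with $f(z)=z$ gives
$\|A\|_D\le2n\eta K\le K$. By~\eqref{eq:normal}, $d_i/d_j\le Kw$ for every arc $(i,j)$.
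Strong connectivity gives $\cond(D)\le2^\Lambda$. By Lemmas~\ref{lm:cells}
and~\ref{lm:resolvent}(a) with $r=\eta$, every exact matrix in the computation has
$\|\cdot\|_D\le\Gamma$. The inputs can be enclosed with width $O(\beta_0)$, and each step
multiplies the width by at most $\Gamma^c$. There are at most $2\Delta$
inversions, and $2\Delta\beta_0\le1/10$.
\end{proof}

\begin{lemma}\label{lm:signs}
Let $c_b$ be complex numbers, $v=\sum_b|c_b|^2$, and $Y=\sum_b(-1)^{q(b)}c_b$. Then
$\mathbb E|Y|^2=v$, $\mathbb E|Y|^4\le3v^2$, and $\Pr[|Y|^2\ge v/4]\ge3/16$.
\end{lemma}

\begin{proof}
The function $q$ is a uniformly random polynomial of degree at most $2$ over
$\mathbb F_2$. Any three distinct points of $\mathbb F_2^{2L}$ are affinely
independent. So, given four distinct points, a product of two affine functions can
be made $1$ at any one of them and $0$ at the other three. Hence the signs are
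uniform and $4$-wise independent, which gives the moments. The last claim is the
Paley--Zygmund inequality.
\end{proof}

\begin{lemma}\label{lm:envelope}
With probability at least $1-K^{-2}$, Envelope either fails or returns
$M\ge R_{5h}$. For each fixed scaling $D$ with $\|R_\eta\|_D\le K$, with probability
at least $1/2$ it returns a matrix $M$ with $\|M\|_D\le\sqrt n\,\|R_\eta\|_D$.
\end{lemma}

\begin{proof}
By~\eqref{eq:clear}, $\xi$ is $r_0$-clear except with probability $K^{-2}/4$. Apply
Lemma~\ref{lm:signs} to each entry of $T_qZ^k$. With $O(\log K)$ samples, except with
probability $K^{-2}/2$, we get $\sum_b|(P_bZ^k)_{ij}|^2\le4W_{ij}^2$ for all $i,j$ and
$k<k_0$. By Cauchy--Schwarz, $\sum_b|P_bZ^k|\le2\sqrt n\,W$ for these $k$, and therefore
$$
\sum_b|P_bZ^{k+mk_0}|\le2\sqrt n\,WE^m\qquad(0\le k<k_0,\ m\ge0).
$$
If $\dist(z,\spec(A))\ge5h$, then $|z-z_b|\ge4h$ for every cell $b$ that contains an
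eigenvalue. Expanding the resolvent around each $z_b$ gives
$$
|(zI-A)^{-1}|=\Big|\sum_b\sum_{k\ge0}\frac{(2h)^kP_bZ^k}{(z-z_b)^{k+1}}\Big|
\le\frac1{4h}\sum_{k\ge0}2^{-k}\sum_b|P_bZ^k|
\le\frac{\sqrt n}{h}\,W\sum_{m\ge0}E^m\le M .
$$

For the second claim, $\xi$ is $\eta$-clear with probability at least $3/4$. So the
conclusion of Lemma~\ref{lm:accuracy} holds with probability at least $1/2$. In that case,
Lemmas~\ref{lm:cells} and~\ref{lm:resolvent}(a), together with $K\ge64n$, give
$$
\|W\|_D\le2(n\eta\|R_\eta\|_D+2K^{-10})\le3n\eta\|R_\eta\|_D,\qquad
\|E\|_D\le2(n\eta K2^{-k_0}+2K^{-10})\le\frac1{4n^2}.
$$
By Lemma~\ref{lm:closure}, $\|C(E)\|_D\le1/n$. Hence
$\|M\|_D\le4\sqrt n\,\|W\|_D/h\le\sqrt n\,\|R_\eta\|_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $O(\log^2K)$ calls to Envelope, and $O(\log K)$ uses of
Lemma~\ref{lm:karp} for each. This gives the time bound. With probability at least
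$1-1/(2n)$, every returned $M$ satisfies $M\ge R_{5h}$. Assume this. If $D$ is
returned in line 6 with parameter $\eta$, then
$\|A\|_D\|R_{5h}\|_D\le2^{10}\sqrt n/\eps$. By Lemma~\ref{lm:resolvent}(c),
\begin{equation}\label{eq:accept}
\err_{\eps'}(A_D)<5h<320\,n\eta .
\end{equation}
If $\opt_\eps(A)>1/(128n)$ we are done, because the bound~\eqref{eq:accept} is at
most $5$, and $\err_{\eps'}(A)\le3$.

Otherwise, let $\eta_*$ be the power of two in $(\opt_\eps(A),2\opt_\eps(A)]$. By
Lemma~\ref{lm:resolvent}(d) and~\eqref{eq:normal}, it lies in the range of line 2.
Choose $D_*$ with $\err_\eps(A_{D_*})<\eta_*$, and let $\alpha$ be the power of two with
$\alpha\le\|A_{D_*}\|<2\alpha$. For the same reasons, $\alpha$ lies in the range of line 4.
By Lemma~\ref{lm:resolvent}(c), $\|R_{\eta_*}\|_{D_*}\le1/(\eps\alpha)\le K$.

If the algorithm reaches $\eta_*$, then by Lemma~\ref{lm:envelope}, with probability
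at least $1-1/(2n)$, it either stops there earlier or obtains an $M$ with
$\|M\|_{D_*}\le\sqrt n/(\eps\alpha)$. For this $M$ and $\alpha$ we have
$\|X\|_{D_*}\le4$, so the test in line 6 succeeds. Thus the algorithm stops with
$\eta\le\eta_*$, and~\eqref{eq:accept} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Let $\gamma'$ be a small constant multiple of $\gamma$, and put
$H^*_{ij}=\sum_k|(P_k)_{ij}|^2$, where the $P_k$ are the spectral projectors of $A$. Then
$$
\kappa(A_D)^2=\sum_{i,j}H^*_{ij}\,d_i^2/d_j^2 .
$$
Fix $D_*$ with $\kappa(A_{D_*})\le(1+\gamma')\kappa^*(A)$. Then
$\sum_k\|P_k\|_{D_*}\le2\sqrt nK_0$. Consequently
$\|R_\eta\|_{D_*}\le2\sqrt nK_0/\eta$ and $\|A\|_{D_*}\le2\sqrt nK_0\,\rho(A)$.
By~\eqref{eq:normal}, the eigenvalues are at least $K_0^{-4}/64$ apart. Choose
$\eta=K_0^{-O(1)}$ so that no cell contains two of them. Choose
$K=(K_0/\gamma)^{O(1)}$ larger than $1/\gamma'$, $1/\eta$ and $2\sqrt nK_0/\eta$.

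Run lines 1--9 of Envelope with $O(\gamma^{-2}\log K)$ samples. By
Lemma~\ref{lm:signs}, $|(T_q)_{ij}|^2$ has mean $H^*_{ij}$ and variance at most
$2(H^*_{ij})^2$. So the median of $O(\log K)$ averages of $O(\gamma^{-2})$ samples
lies in $(1\pm\gamma')H^*_{ij}$ for all $i,j$, except with probability $K^{-2}$.
Let $H$ be this estimate computed from the upper bounds on the $|T_q|$, with relative
rounding error at most $\gamma'$. By Lemma~\ref{lm:accuracy}, except with probability
$2K^{-2}$, the run either fails or gives
\begin{equation}\label{eq:Hlow}
H\ge(1-\gamma')H^* .
\end{equation}
With probability at least $1/2$, the widths in $D_*$ are at most $K^{-10}$ and the
medians are accurate. Since $\|T_q\|_{D_*}\le K$, each squared entry in this scaling
is then overestimated by $O(K^{-9})$, and so is each median. As $\kappa^*(A)\ge1$, we get
\begin{equation}\label{eq:Hup}
\sum_{i,j}H_{ij}\,d_{*i}^2/d_{*j}^2\le(1+O(\gamma'))\,\kappa^*(A)^2 .
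\end{equation}
The entrywise minimum of the results of $\lceil\log2n\rceil$ runs satisfies
both~\eqref{eq:Hlow} and~\eqref{eq:Hup} with probability $1-O(1/n)$.

It remains to minimize $\phi(x)=\sum_{i,j}H_{ij}e^{x_i-x_j}$ within a factor
$1+O(\gamma')$, and to set $d_i=e^{x_i/2}$. This is Osborne's problem of balancing $H$
in the $L_1$ norm~\cite{KKS}. By Lemma~\ref{lm:karp}, we may assume that all
$H_{ij}\le1$ and $\inf\phi\ge1/16$. Given any $x$, sort its coordinates and shrink
every gap larger than $\ln(n^2/\gamma')$ to that value. A term of $\phi$ that
increases is still at most $\gamma'/n^2$. So, at an additive cost of $\gamma'$, we may
restrict to $\|x\|_\infty\le B=n\ln(n^2/\gamma')$. Hence
$$
\psi(x)=\phi(x)+\frac{\gamma'e^{-B}}{2n}\sum_i(e^{x_i}+e^{-x_i})
$$
satisfies $\phi\le\psi$ and $\min\psi\le\inf\phi+2\gamma'$.

We use Theorem 3.2 of Cohen et al.~\cite{CMTV}. Suppose that the Hessian of a convex
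function $\psi$ is diagonally dominant with non-positive off-diagonal entries, that it
is computable in time $O(n^2)$, and that it changes by at most a factor $e^2$, in the
semidefinite order, between points at $\ell_\infty$ distance at most $1$. Then $\psi$ can be
minimized to additive error $\delta$ in time
$\tO(n^2R\log((\psi(0)-\min\psi)/\delta))$. Here $R$ is the largest $\ell_\infty$
distance from the minimizer to a point with $\psi(x)\le\psi(0)$. Our $\psi$ meets these
conditions, with $\psi(0)\le n^2+1$ and $R=O(B)$. So this step takes $\tO(n^3)$
arithmetic operations for $\delta=\gamma'$.
\end{proof}

\section{Arithmetic in an Unknown Scaling}\label{sec:arith}

In this section we prove Lemma~\ref{lm:arith}. We use one elementary estimate several
times. If $v$ is uniform in $[-1/n,1/n]^n$, then for every non-zero $a\in\mathbb C^n$
and every $\zeta\in\mathbb C$,
\begin{equation}\label{eq:anti}
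\Pr[\,|\zeta+a^Tv|\le t\|a\|\,]\le n^{3/2}t .
\end{equation}
To see this, fix all coordinates of $v$ except one at which $|a_i|$ is largest.

The first lemma solves one linear system whose condition number may be exponential.
Only few singular values can be very small, so only few directions need high precision.

\begin{lemma}\label{lm:solve}
Let $\lambda\ge\log2n$, $\|N\|\le1$, $|\det N|\ge2^{-n\lambda}$ and $\|g\|\le1$, where
the entries of $N$ and $g$ can be read to any precision. With probability at least
$1-2^{-\lambda}$, one can compute $N^{-1}g$ with error at most $2^{-n\lambda}$ in
$n^3\lambda\cdot\poly(\log(n\lambda))$ bit operations.
\end{lemma}

\begin{proof}
Let $J=\lfloor\log n\rfloor+1$ and $r_j=\lfloor n2^{-j}\rfloor$. Draw
$u_1,v_1,\dots,u_n,v_n$ independently and uniformly from $[-1/n,1/n]^n$, and put
$$
N_j=N+\sum_{k\le r_j}u_kv_k^T\qquad(0\le j\le J).
$$
Then $\|N_j\|\le2$ and $N_J=N$. Almost surely, $N$ plus any subset of the terms
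$u_kv_k^T$ is invertible, because its determinant is a non-zero polynomial in the
random entries.

\emph{Conditioning.} We claim that, with probability at least $1-2^{-\lambda}$,
\begin{equation}\label{eq:ladder}
\|N_j^{-1}\|\le2^{O(2^j\lambda)}\qquad\text{for all }j .
\end{equation}
For $j=J$ this follows from the determinant bound. Otherwise let $r=r_j$, let $U,V$ have
columns $u_k,v_k$ for $k\le r$, and put $t=2^{-4\lambda}$. For $k\le r$, the row vector
$a^T=v_k^T(N_j-u_kv_k^T)^{-1}$ is independent of $u_k$, and
$v_k^TN_j^{-1}=a^T/(1+a^Tu_k)$. By~\eqref{eq:anti}, the latter has norm at most $1/t$,
except with probability $n^{3/2}t$. If this holds for all $k$, then
\begin{equation}\label{eq:VN}
\|V^TN_j^{-1}\|\le\sqrt n/t,\qquad
\|NN_j^{-1}\|=\|I-UV^TN_j^{-1}\|\le1+\sqrt n/t .
\end{equation}

Let the columns of $W$ be orthonormal right singular vectors for the $r$ smallest
singular values of $N$. Let $\sigma$ be the next singular value, or $1$ if $r=n$. Then
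$\sigma^{r+1}\ge|\det N|$, so $\sigma\ge2^{-2^j\lambda}$. For $k\le r$, choose a unit vector
$a$, independently of $v_k$, with $v_l^TWa=0$ for all other $l\le r$.
By~\eqref{eq:anti}, $|v_k^TWa|\ge t$ except with probability $n^{3/2}t$. If this holds
for all $k$, then $\|(V^TW)^{-1}\|\le\sqrt n/t$. Write an arbitrary vector as $x=Wy+x'$ with
$x'\perp W$. Then
$$
\|x'\|\le\|Nx\|/\sigma,\qquad\|y\|\le(\sqrt n/t)(\|V^Tx\|+\|x'\|).
$$
Together with~\eqref{eq:VN}, this gives~\eqref{eq:ladder}. There are at most $4n$
exceptional events in all, and $4n^{5/2}t\le2^{-\lambda}$.

\emph{The solver.} We build a solver for each $N_j$ that has error at most $2^{-p_j}$
on all right sides of norm at most $1$. Here $p_0=C\lambda J$ for a large constant $C$.
The solver for $N_0$ multiplies by a precomputed approximate inverse.

Given the solver for $N_{j-1}$, we double its accuracy by one step of iterative
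refinement. That is, we solve, compute the residual to $O(p_{j-1})$ bits, rescale the
residual by $2^{p_{j-1}-2}$, solve again, and add the correction. The error is now at
most $2^{3-2p_{j-1}}$.

Write $N_{j-1}=N_j+UV^T$, where $U,V$ now have $r_{j-1}-r_j$ columns. The Woodbury
identity gives
$$
N_j^{-1}=(I+ZV^T)N_{j-1}^{-1},\qquad Z=Y(I-V^TY)^{-1},\qquad Y=N_{j-1}^{-1}U .
$$
Also $(I-V^TY)^{-1}=I+V^TN_j^{-1}U$. So, by~\eqref{eq:ladder}, all these matrices have
norm $2^{O(2^j\lambda)}$. We precompute $Y$ with the doubled solver, and then $Z$. The
solver for $N_j$ calls the doubled solver once and multiplies by $I+ZV^T$. Provided that
$p_{j-1}$ is a large enough multiple of $2^j\lambda$, standard perturbation bounds allow
us to take
$$
p_j=2p_{j-1}-C'2^j\lambda,\qquad\text{that is,}\qquad p_j=2^j\lambda(CJ-C'j),
$$
for an absolute constant $C'$. A large $C$ ensures the proviso at every level, and it
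gives $p_J\ge n\lambda$.

At level $j$ all numbers have $O(2^j\lambda J)$ bits. The cost $\tau_j$ of one call
therefore satisfies $\tau_j=2\tau_{j-1}+\tO(n^22^j\lambda)$, so
$\tau_j=\tO(n^22^j\lambda)$. The precomputation at level $j\ge1$ costs
$\tO(r_{j-1}\tau_j+nr_{j-1}^2\,2^j\lambda)=\tO(n^3\lambda)$. The same bound holds for
level $0$ and for the final call.
\end{proof}

\begin{lemma}\label{lm:invert}
Let $K\ge n$, $0<\delta\le1/K$ and $\Lambda\ge2$. Let $X$ be a floating-point matrix with
exponents bounded by $\Lambda$ in absolute value. Call a scaling $D$ \emph{admissible} if
$\cond(D)\le2^\Lambda$ and $\|X\|_D,\|X^{-1}\|_D\le K$. If one exists, then with
probability at least $1-\delta$ one can compute a matrix $Y$ such that
$$
\|Y-X^{-1}\|_D\le\delta\qquad\text{for every admissible }D,
$$
in $n^3\cdot\poly(\log(1/\delta),\log\Lambda)$ bit operations.
\end{lemma}

\begin{proof}
Let $\delta_1=\delta/(4n^2K^3)$ and $x'_{ij}=x_{ij}(1+\delta_1\theta_{ij})$, where the
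$\theta_{ij}$ are independent and uniform in $[-1,1]$. Put $G=(X')^{-1}$. A Neumann series
shows that, for every admissible $D$,
$$
\|G-X^{-1}\|_D\le2n^2K^3\delta_1=\delta/2,\qquad \|X'\|_D,\ \|G\|_D\le2K .
$$
It suffices to approximate $G$.

\emph{Step 1: one two-sided scaling.} Lemma~\ref{lm:karp} gives $D_0$ with
$\|X\|_{D_0}\le8K$. Let $\nu\in[16nK,32nK)$ be a power of two, and put
$N=D_0X'D_0^{-1}/\nu$. Then $\|N\|\le1$. Since $|\det G|\le(2nK)^n$, we also have
$|\det N|\ge(2nK\nu)^{-n}$.

Draw $g$ uniformly from $[-1/n,1/n]^n$, and put $y=N^{-1}g$ and $t=\delta/(8n^3)$. Every
row of $N^{-1}$ has norm at least $1$. By~\eqref{eq:anti}, all $|y_k|\ge t$, except with
probability $\delta/8$. Use Lemma~\ref{lm:solve} with $\lambda=O(\log(1/\delta))$ large
enough that $2^{-\lambda}\le t/10$. This gives powers of two $b_k$, each within a factor of
$2$ of $|y_k|$.

Fix $i,j,k$ and all the random variables other than $\theta_{ij}$. By Cramer's rule, $y_k$
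is a ratio of two affine functions of $\theta_{ij}$. So its logarithmic derivative is a sum
of at most two terms of the form $\pm1/(\theta_{ij}-\zeta)$. Hence
$|\partial y_k/\partial\theta_{ij}|\le2|y_k|/t$, except with probability $2t$. Direct
differentiation gives
$$
|\partial y_k/\partial\theta_{ij}|\ge\tfrac12\delta_1\,|(N^{-1})_{ki}|\,|N_{ij}|\,|y_j| .
$$
So, except with probability $2n^3t=\delta/4$, we have for all $i,k$
$$
|(N^{-1})_{ki}|\sum_j|N_{ij}||y_j|\le\frac{4n}{t\delta_1}\,|y_k| .
$$
Let $a_i$ be a power of two within a factor of $2$ of $\sum_j|N_{ij}|b_j$. The matrix
$\diag(a)^{-1}N\diag(b)$ has entries at most $2$ in absolute value, and its inverse has
entries at most $32n/(t\delta_1)$.

We have thus found scalings $\Phi_0,\Psi_0$, with entries that are powers of two, such that
$\Phi_0X'\Psi_0^{-1}$ and its inverse have entries bounded by some $K_1=\delta^{-O(1)}$. We
take $K_1\ge\max\{2K,4/\delta\}$. The logarithms of the entries of $\Phi_0$ and $\Psi_0$ are
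bounded in absolute value by some $\Lambda_1=O(n\Lambda+n\lambda)$. After multiplication by a
scalar, the same holds for any admissible $D$. The rest of the algorithm is deterministic.

\emph{Step 2: halving the distance to $D$.} For the analysis only, fix an admissible $D$.
For $\sigma\in[0,1]$ put $\Phi_\sigma=\Phi_0^{1-\sigma}D^\sigma$ and
$\Psi_\sigma=\Psi_0^{1-\sigma}D^\sigma$. Let $\|Y\|_{(\sigma)}$ be the largest absolute value of
an entry of $\Psi_\sigma Y\Phi_\sigma^{-1}$, so that $\|Y\|_{(1)}=\|Y\|_D$. The logarithm of the
absolute value of each non-zero scaled entry is affine in $\sigma$. Hence, for all $\sigma$,
the matrix $\Phi_\sigma X'\Psi_\sigma^{-1}$ has entries bounded by $K_1$, and
$\|G\|_{(\sigma)}\le K_1$.

Let $\beta=K_1^{-C}$ for a large constant $C$, and use $u=\beta^2$ in~\eqref{eq:round}. We
maintain a pair $(Y,F)$ with
\begin{equation}\label{eq:inv}
|Y-G|\le F,\qquad\|F\|_{(\sigma)}\le\beta .
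\end{equation}
For $\sigma=0$, we get such a pair by inverting $\Phi_0X'\Psi_0^{-1}$ in the standard way. The
following round replaces $\sigma$ by $\sigma'=(1+\sigma)/2$.

First, set $y_{ij}$ to zero unless its real or imaginary part exceeds $2f_{ij}$ in absolute
value. A kept entry has error at most $f_{ij}\le|g_{ij}|$. A discarded entry has error
$|g_{ij}|\le4f_{ij}$. So the new $Y$ satisfies
$$
|Y-G|\le\min\{4F,|G|\},\qquad\text{and hence}\qquad
\|Y-G\|_{(\sigma')}\le\sqrt{4\|F\|_{(\sigma)}\|G\|_{(1)}}\le2\sqrt{\beta K_1}.
$$

Second, perform two Newton steps $Y\leftarrow2Y-YX'Y$. In exact arithmetic, a step replaces
$G-Y$ by $(G-Y)X'(G-Y)$. The rounding bounds~\eqref{eq:round} are entrywise, so they hold in
the scaling $\sigma'$ as well. Thus a step takes an error $e\le1$ in $\|\cdot\|_{(\sigma')}$ to
at most $n^2K_1e^2+O(un^2K_1^3)$. After two steps, the error is at most $K_1^{O(1)}\beta^2$,
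where the exponent does not depend on $C$.

Third, compute $E\ge|I-X'Y|$ by adding the rounding bound to the absolute value of the computed
residual. Since $I-X'Y=X'(G-Y)$, we have $\|E\|_{\Phi_{\sigma'}}\le K_1^{O(1)}\beta^2$. Put
$F=|Y|C(E)$. By~\eqref{eq:certify} and Lemma~\ref{lm:closure}, $|Y-G|\le F$ and
$\|F\|_{(\sigma')}\le K_1^{O(1)}\beta^2\le\beta$. This restores~\eqref{eq:inv}.

After $\lceil\log(4\Lambda_1)\rceil$ rounds we have $1-\sigma\le1/(4\Lambda_1)$. So
$\|Y-G\|_D\le2\|F\|_{(\sigma)}\le2\beta\le\delta/2$. No round uses $D$, so this holds for all
admissible $D$. A round takes $O(n^3)$ floating-point operations and lengthens the exponents by
$O(\log n)$ bits, which gives the time bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:arith}]
Work with $u=\beta_0$ in~\eqref{eq:round}. Let the operands be $(\tilde X,F)$ and
$(\tilde X',F')$. For the computed sum, take the radius $F+F'+u(|\tilde X|+|\tilde X'|)$. For the
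computed product, take $|\tilde X|F'+F|\tilde X'|+FF'+u|\tilde X||\tilde X'|$. Both are valid,
and have width $O(n\Gamma^2\beta)$ under the hypotheses.

For an inverse, apply Lemma~\ref{lm:invert} to $\tilde X$, with $K=2\Gamma$, $\delta=\beta_0$, and
an exponent bound $O(\Lambda+\log(1/\beta_0))$. Round the result to get $Y$. Compute
$E\ge|I-\tilde XY|+F|Y|$, and return $(Y,|Y|C(E))$. This is valid by~\eqref{eq:certify}, whatever
$Y$ is. Under the hypotheses, $\|\tilde X\|_D,\|\tilde X^{-1}\|_D\le2\Gamma$, so $D$ is admissible.
Hence, with probability at least $1-\beta_0$, we have $\|E\|_D\le\Gamma^{O(1)}\beta$. By
Lemma~\ref{lm:closure}, there is then no failure and the width is $\Gamma^{O(1)}\beta$.

Finally, we keep the exponents bounded. After every step, set to zero all real and imaginary parts
of the center that are smaller than $\beta_02^{-\Lambda}$, and add $2\beta_02^{-\Lambda}$ to every
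entry of the radius. This preserves validity and adds $O(\beta_0)$ to the width. Fail if an entry of
the center or the radius exceeds $\Gamma^{c}2^{\Lambda}$. This does not happen when the step succeeds
as above and $c$ is large enough. The input enclosures are treated in the same way.
\end{proof}

\section{Balancing by Absolute Values}\label{sec:lower}

The algorithms above use the signs of the entries. We show that this is necessary.

\begin{theorem}\label{thm:lower}
For every $n$ divisible by $4$ there are irreducible banded integer matrices $A^+,A^-$, with simple
eigenvalues and entries bounded by $5$, such that $|A^+|=|A^-|$ and the following hold.
\begin{enumerate}
\item[(a)] $\kappa(A^-)=O(\sqrt n)$ and $\kappa^*(A^+)=O(\sqrt n)$.
\item[(b)] For every $1\le p<\infty$, the scaling $D$ that balances $A^-$ in the $L_p$ norm has
$\kappa(A^-_D)\ge2^{\Omega(n)}$.
\item[(c)] Every scaling $D$ has $\max\{\kappa(A^+_D),\kappa(A^-_D)\}\ge2^{\Omega(n)}$.
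\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=n/2$, and let $J$ be the $m\times m$ matrix with ones on the superdiagonal. Put
$$
A^\pm=J\otimes F_\pm+3J^T\otimes I,\qquad F_\pm=\begin{pmatrix}5&4\\ \pm4&-5\end{pmatrix}.
$$
These matrices are irreducible. We have $F_\pm^2=\varphi_\pm^2I$, where $\varphi_+=\sqrt{41}$ and
$\varphi_-=3$. So $\Pi_\pm=(I+F_\pm/\varphi_\pm)/2$ is a rank-one projector of bounded norm, and its
top left entry is at least $1/2$. Let $D_t=\diag(t,t^2,\dots,t^m)\otimes I$ and
$t_\pm=\sqrt{\varphi_\pm/3}$. Then
$$
D_{t_\pm}A^\pm D_{t_\pm}^{-1}
=\sqrt{3\varphi_\pm}\,\big[(J+J^T)\otimes\Pi_\pm+(J^T-J)\otimes(I-\Pi_\pm)\big].
$$
The matrix $J+J^T$ has eigenvalues $2\cos(k\pi/(m+1))$ for $1\le k\le m$, and $J^T-J$ has $i$ times
these. Since $m$ is even, none is zero, so all $n$ eigenvalues are distinct. Both matrices are normal,
so every spectral projector of the right side has bounded norm. As $t_-=1$, this proves (a).

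The projector of the largest real eigenvalue of the right side is $vv^T\otimes\Pi_\pm$, where
$v_1=v_m=\sqrt{2/(m+1)}\sin(\pi/(m+1))$. Its entries in positions $(1,n-1)$ and $(n-1,1)$ are therefore
$\Omega(n^{-3})$. For any scaling $D$, with $\sigma=d_{n-1}/d_1$, it follows that
$$
\kappa(A^\pm_D)\ge\Omega(n^{-3})\cdot\max\{\sigma/t_\pm^{m-1},\ t_\pm^{m-1}/\sigma\}.
$$
Since $t_+>1=t_-$, this proves (c).

For (b), note that every row and column of $|F_-|$ consists of a $5$ and a $4$. So $D_t$ balances $A^-$
in $L_p$ when $t^{2p}=(5^p+4^p)/3^p$. The balancing scaling is unique up to a scalar~\cite{Osborne,KKS},
and it has $\sigma=t^{m-1}\ge(5/3)^{(m-1)/2}$.
\end{proof}

The same gap holds for the error. By the Bauer--Fike theorem, $\opt_\eps(A^\pm)=O(\eps)$. The minimum
distance $g$ between eigenvalues is $\Omega(n^{-2})$. If a matrix $B=A^\pm_D$ has $\err_\eps(B)<g/2$, then
Cauchy's formula on circles of radius $g/2$ bounds each of its spectral projectors by
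$g/(2\eps\|B\|)\le1/\eps$. So the scalings in (b) and (c) leave an error of $\Omega(n^{-2})$ unless
$\eps\le2^{-\Omega(n)}$. A rule that sees only $|A|$ treats $A^+$ and $A^-$ alike. On one of them it
therefore needs $\Omega(n)$ extra bits of precision, where Theorem~\ref{thm:main} needs $O(\log n)$.

\end{document}
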